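\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\p}{\partial}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inn}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ancient Gauss curvature flows in a cylinder]{A short proof of the classification of ancient Gauss curvature flows in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B.~Choi, K.~Choi and Daskalopoulos that the cylinder over a bounded convex domain carries exactly two ancient Gauss curvature flows, a translator and an oval. No regularity of the domain is assumed. The main step bounds the volume that an ancient solution misses between two horizontal hyperplanes in terms of the mean widths of its two sections. This bound follows in a few lines from Chow's Harnack inequality, and it replaces the barriers and a priori estimates of the original argument.
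\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Convex hypersurfaces $\Sigma_t=\p\hat\Sigma_t\subset\R^{n+1}$ move by the \emph{Gauss curvature flow} (GCF) if
\begin{equation}
\p_tF=-K\nu ,
\end{equation}
where $F$ is the position vector, $K$ the Gauss curvature and $\nu$ the outer unit normal.

Firey \cite{Fi} proposed this equation to describe the erosion of stones. Tso \cite{Ts} proved that a smooth closed strictly convex hypersurface contracts to a point, while its enclosed volume decreases at the constant rate $\omega_n:=|\Sp^n|$. The limiting shape is round, by Andrews \cite{An99} for $n=2$ and by Guan--Ni \cite{GN} and Brendle--Choi--Daskalopoulos \cite{BCD} in higher dimensions.

A solution is \emph{ancient} if it is defined on an interval $(-\infty,T)$. For $n=1$ the convex ancient solutions were classified by Daskalopoulos--Hamilton--Sesum \cite{DHS} and Bourni--Langford--Tinaglia \cite{BLT}. Apart from lines, those lying in a strip are the Grim Reaper and the Angenent oval. In every dimension, Urbas \cite{Ur1,Ur2} found a unique translator $x_{n+1}=u_\Omega(x)+\lambda t$ over each bounded open convex set $\Omega\subset\R^n$. Here
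\[
\inf_\Omega u_\Omega=0,\qquad \lambda=\frac{\omega_n}{2|\Omega|}.
\]
B.~Choi, K.~Choi and Daskalopoulos \cite{CCD} showed that it is the only non-compact ancient solution asymptotic to $\Omega\times\R$. When $\p\Omega$ is $C^{1,1}$, they also constructed a compact one and proved its uniqueness. Wang and Zhu \cite{WZ} recently removed the $C^{1,1}$ hypothesis, as part of a classification of all compact convex ancient solutions.

The purpose of this note is to give a simpler proof of the results of \cite{CCD}, for arbitrary $\Omega$. As in that paper, solutions are weak solutions (see Section \ref{sec-prelim}), and their time slices contain no line. The latter convention excludes the stationary cylinder. We write $e=e_{n+1}$, and $H_A(\xi)=\sup_{X\in A}X\cdot\xi$ denotes the support function of a set $A$.

\begin{definition}[Asymptotic cylinder]
Let $\Omega_t\subset\R^n$ be the vertical projection of $\inn\hat\Sigma_t$. An ancient solution is \emph{asymptotic to} $\Omega\times\R$ if $\bigcup_t\Omega_t=\Omega$. Equivalently, $\cl(\Omega)\times\R$ is the smallest closed convex vertical cylinder containing all the $\Sigma_t$.
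\end{definition}

From now on $\Omega\subset\R^n$, $n\ge1$, is any bounded open convex set.

\begin{theorem}[Non-compact solutions]\label{thm-noncompact}
Up to a vertical translation and reflection in $\{x_{n+1}=0\}$, Urbas' translator is the only non-compact ancient solution asymptotic to $\Omega\times\R$.
\end{theorem}

\begin{theorem}[Existence of the oval]\label{thm-existence}
The volume $V_\Omega:=\int_\Omega u_\Omega\,dx$ is finite. There is a compact ancient solution $\Gamma_t$ asymptotic to $\Omega\times\R$, with extinction time $T_\Omega:=-2V_\Omega/\omega_n$, such that
\begin{enumerate}[\rm(i)]
\item $|\hat\Gamma_t|=-\omega_nt-2V_\Omega$;
\item $\Gamma_t$ is symmetric about $\{x_{n+1}=0\}$;
\item $\max_{\Gamma_t}|x_{n+1}|-\lambda|t|$ increases to $0$ as $t\to-\infty$;
\item inside $\Omega\times\R$, the flow $\Gamma_t$ is smooth and strictly convex, and it satisfies the differential Harnack inequality.
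\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness of the oval]\label{thm-compact}
If $\Sigma_t$ is a compact ancient solution asymptotic to $\Omega\times\R$ with extinction time $T_\Omega$, then there is $v\in\R$ such that $\Sigma_t+ve=\Gamma_t$ for all $t<T_\Omega$.
\end{theorem}

The difficulty is that a compact solution has length of order $|t|$, so its convergence to the cylinder does not by itself control the volume between the two. We deal with this by a single inequality. If $\Omega_t(z)$ denotes the section of $\hat\Sigma_t$ at height $z$, then
\begin{equation}\label{eq-main}
\big|(\Omega\times[z_1,z_2])\setminus\hat\Sigma_t\big|\le\frac1\lambda\sum_{j=1}^2\int_{\Sp^{n-1}}\big(H_\Omega-H_{\Omega_t(z_j)}\big)\,d\theta
\end{equation}
whenever both sections are non-empty. The right side does not involve $z_2-z_1$. The reason is that the Harnack inequality bounds the slope of $\Sigma_t$ at a given height by the speed of the section at that height. The rate at which a slab loses volume is therefore bounded by a time derivative, which can be integrated from $t=-\infty$. This one estimate shows that $V_\Omega$ is finite, locates the tips, and controls the region between them.

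\begin{remark}[Relation to earlier proofs]
We take from \cite{CCD} the construction of the oval out of two translators, and the plan of proving uniqueness by an inclusion and an equality of volumes. The use of enclosed area to locate the tips appears in \cite{BLT}. We do not need the two barrier constructions of \cite{CCD}, its auxiliary Monge--Amp\`ere problems, its smooth convergence at the tips, or the long-time convergence theorem of \cite{CCD2}. Regularity theory for weak flows enters only in Theorem \ref{thm-existence}(iv).

For compact solutions, Lemmas \ref{lem-sweep} and \ref{lem-harnack} below are \cite[Lemma 2.3]{WZ}; for the mass transport behind the first, see Bogachev--Kolesnikov \cite{BK}. Wang and Zhu also match the two ends with translators by means of the volume. In \cite[\S2.2]{WZ} they use the smallness of the normal image of the middle region to estimate the growth of a section over dyadic time intervals. Inequality \eqref{eq-main} starts from the same observation, but it needs no decomposition in time and it holds all the way to the tips. We have not seen the details of Sections 3 and 4 of \cite{WZ}, and cannot exclude further overlap with them.
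\end{remark}

The paper is arranged as follows. Section \ref{sec-prelim} recalls weak solutions and the classical results that we quote. In Section \ref{sec-volume} we find the speed of the tips and prove \eqref{eq-main}. Theorems \ref{thm-noncompact}, \ref{thm-existence} and \ref{thm-compact} are proved in Sections \ref{sec-noncompact}, \ref{sec-existence} and \ref{sec-compact}, respectively.

\section{Preliminaries}\label{sec-prelim}

Points of $\R^{n+1}$ are written $X=(x,z)$, and $\Sp^n_-=\{\nu\in\Sp^n:\nu\cdot e<0\}$. By a \emph{body} we mean a closed convex set with non-empty interior that contains no line and lies in a vertical cylinder of bounded cross-section. After a reflection, which we always perform, a non-compact body $A$ is bounded below and satisfies $A+re\subset A$ for $r\ge0$. Two bodies $A\subset B$ with $|B\setminus A|=0$ are equal. We write $A^i\uparrow A$ if the bodies $A^i$ increase and $A=\cl\bigcup_iA^i$. By convexity, $\inn A=\bigcup_i\inn A^i$ in this case.

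A family of bodies is a \emph{weak solution} if it obeys the comparison principle, from inside and from outside, with smooth strictly convex solutions \cite[Definition 2.6]{CCD2}. We use this notion only through the following well-posedness result.

\begin{theorem}[{\cite[Theorem 15]{An00}, \cite[Theorem 2.7]{CCD2}}]\label{thm-weak}
Let $A$ be a body. Choose smooth compact strictly convex bodies $M^i\subset\inn A$ with $M^i\uparrow A$, and let $M^i_t$ be their classical flows. Then
\[
\Phi_tA:=\cl\bigcup_iM^i_t
\]
is the unique weak solution starting from $A$, for as long as its interior is non-empty.
\end{theorem}

The following properties are immediate from this formula, the classical comparison principle and Tso's theorem.
\begin{enumerate}[(a)]
\item $\Phi_t$ preserves inclusions and commutes with translations and with reflection in $\{z=0\}$. Also $\Phi_tA\subset A$ and $\Phi_{t+s}=\Phi_t\Phi_s$.
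\item $\Phi_tA$ is a body for $0\le t<|A|/\omega_n$, and $|\Phi_tA|=|A|-\omega_nt$. In particular, a non-compact body flows forever and stays non-compact.
\item If $A^i\uparrow A$, then $\Phi_tA^i\uparrow\Phi_tA$.
\end{enumerate}
An ancient solution is thus a family of bodies with $\hat\Sigma_t=\Phi_{t-s}\hat\Sigma_s$ for $s<t<T$. We take $T$ maximal, so that $|\hat\Sigma_t|=\omega_n(T-t)$ in the compact case.

Given a weak solution, put $N=\Sp^n$ if it is compact and $N=\Sp^n_-$ otherwise. Since convex functions are differentiable almost everywhere, for each $t$ and almost every $\nu\in N$ there is a unique point $X(\nu,t)\in\hat\Sigma_t$ maximizing $X\cdot\nu$.

\begin{lemma}[cf.\ {\cite[Lemma 2.3]{WZ}}]\label{lem-sweep}
For $s<t$ and every Borel set $E\subset\R^{n+1}$,
\begin{equation}\label{eq-sweep}
\big|E\cap(\hat\Sigma_s\setminus\hat\Sigma_t)\big|=\big|\{(\nu,\tau)\in N\times(s,t):X(\nu,\tau)\in E\}\big| .
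\end{equation}
\end{lemma}

\begin{proof}
Let $M^i_\tau\uparrow\hat\Sigma_\tau$ be smooth flows starting at time $s$, as in Theorem \ref{thm-weak}. The map $(\nu,\tau)\mapsto X^i(\nu,\tau)$ has Jacobian $1$, because the area element is $K^{-1}d\nu$ and the normal speed is $K$. Hence, for $f\in C_c(\R^{n+1})$,
\[
\int_{M^i_s\setminus M^i_t}f\,dX=\int_s^t\int_{\Sp^n}f(X^i(\nu,\tau))\,d\nu\,d\tau .
\]
Now $X^i\in\hat\Sigma_\tau$ and $X^i\cdot\nu\to H_{\hat\Sigma_\tau}(\nu)$. Therefore $X^i\to X$ for almost every $\nu\in N$, while $|X^i|\to\infty$ if the solution is non-compact and $\nu\cdot e>0$. By dominated convergence, the two measures in \eqref{eq-sweep} give the same integral to every such $f$.
\end{proof}

Chow's Harnack inequality \cite{Ch91}, in the form given by Andrews \cite{An94}, states that $(t-s)^{n/(n+1)}K(\nu,t)$ is non-decreasing in $t$ for fixed $\nu$, along any smooth compact strictly convex flow $M_t$ starting at time $s$. Since $\p_tH_{M_t}=-K$, this says that
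\begin{equation}\label{eq-chow}
H_{M_t}(\nu)\ \text{ is a concave function of }\ \sigma(t):=(t-s)^{1/(n+1)} .
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 2.3]{WZ}}]\label{lem-harnack}
For an ancient solution, the set $\{(X,t):X\in\hat\Sigma_t\}$ is convex.
\end{lemma}

\begin{proof}
Let $s<t_1<t<t_2$, and define $a$ by $\sigma(t)=(1-a)\sigma(t_1)+a\sigma(t_2)$. By \eqref{eq-chow} and approximation, $(1-a)\hat\Sigma_{t_1}+a\hat\Sigma_{t_2}\subset\hat\Sigma_t$. As $s\to-\infty$, we have $a\to(t-t_1)/(t_2-t_1)$.
\end{proof}

For a convex function $u$ on $\Omega$ and $E\subset\Omega$, let $G_u(E)\subset\Sp^n_-$ be the set of outer normals of the hyperplanes supporting the graph of $u$ at points over $E$.

\begin{theorem}[Urbas \cite{Ur1,Ur2}]\label{thm-urbas}
There is exactly one convex function $u_\Omega:\Omega\to\R$ with $\inf u_\Omega=0$ such that $|G_{u_\Omega}(E)|=\lambda|E|$ for all Borel sets $E\subset\Omega$. It is smooth and strictly convex in $\Omega$.
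\end{theorem}

The condition is the Alexandrov form of $\det D^2u=\lambda(1+|Du|^2)^{(n+1)/2}$. For $E=\Omega$ it says that the gradient image has full measure in $\R^n$. We denote the translator by
\[
\hat\Theta_t:=\cl\{(x,z):x\in\Omega,\ z\ge u_\Omega(x)+\lambda t\}.
\]
It is a weak solution. Indeed, a smooth compact flow starting in $\inn\hat\Theta_0$ stays away from $\p\Omega\times\R$, so it could touch $\Theta_t$ only where $\Theta_t$ is a classical solution. The maximum principle gives $\Phi_t\hat\Theta_0\subset\hat\Theta_t$. Equality holds because, by \eqref{eq-sweep},
\[
|\hat\Theta_0\setminus\Phi_t\hat\Theta_0|=\omega_nt/2=|\hat\Theta_0\setminus\hat\Theta_t| .
\]

The last result of this section is needed only for Theorem \ref{thm-existence}(iv) and plays no part in the classification. The statement is contained in \cite[Section 2]{CCD}. We prove it directly by Pogorelov's computation (see \cite[Theorem 17.19]{GT}, and \cite{GH} for a parabolic version).

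\begin{proposition}\label{prop-smooth}
Let $\Sigma_t$ be a compact ancient solution, and let $X_0\in\Sigma_{t_0}\cap\inn\hat\Sigma_s$ for some $s<t_0$. Then near $(X_0,t_0)$ the flow is smooth and strictly convex, and $\p_tK(\nu,t)\ge0$ for fixed $\nu$.
\end{proposition}

\begin{proof}
Let $\nu_0$ be an outer normal at $X_0$, and choose $\epsilon>0$ with $X_0+\epsilon\nu_0\in\inn\hat\Sigma_s$. Fix $t_1\in(t_0,T)$ and a closed ball $B_r(Z)\subset\inn\hat\Sigma_{t_1}$. For this proof only, choose coordinates in which $X_0+\epsilon\nu_0=0$ and $Z=(0,\ell)$ with $\ell>0$. Since $Z\cdot\nu_0\le X_0\cdot\nu_0=-\epsilon$, the normal $\nu_0$ is a positive multiple of some $(p_0,-1)$.

Let $M^i_t$, $s\le t\le t_1$, be the approximating flows, and put $w(p,t)=H_{M^i_t}(p,-1)$. Then $D^2w>0$, $w_t<0$, and
\begin{equation}\label{eq-dual}
\log(-w_t)+\log\det D^2w=g(p):=-\tfrac{n+1}2\log(1+|p|^2).
\end{equation}
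For large $i$ we have $w(\cdot,s)>0$, $w\ge r|p|-\ell$ and $|Dw|\le C$, where constants are independent of $i$. Moreover $w\le H_{\hat\Sigma_t}(p,-1)$, and the right side is continuous by Lemma \ref{lem-harnack}. So $w\le-\epsilon/2$ on a fixed neighborhood $U\subset\subset\R^n\times(s,t_1)$ of $(p_0,t_0)$.

The function $Q=\log(-w)+\log w_{\xi\xi}+\frac12|Dw|^2$ attains its maximum over $\{w<0\}$ and $|\xi|=1$ at a point with $t>s$. We may assume that $\xi=e_1$ and that $D^2w$ is diagonal there. Let $\mathcal L=w_t^{-1}\p_t+w^{jk}\p_{jk}$, where $(w^{jk})=(D^2w)^{-1}$. Then $\mathcal Lw=n+1$, and differentiation of \eqref{eq-dual} gives
\[
\mathcal Lw_k=g_k,\qquad \mathcal Lw_{11}\ge g_{11}+\sum_{j,k}\frac{w_{1jk}^2}{w_{jj}w_{kk}} .
\]
At the maximum point, therefore,
\[
0\ge\mathcal LQ\ge\frac{n+1}w-\frac{w_1^2}{w^2w_{11}}+\sum_{j>1}\frac1{w_{jj}}\Big(\frac{w_{11j}^2}{w_{11}^2}-\frac{w_j^2}{w^2}\Big)+\frac{g_{11}}{w_{11}}+Dw\cdot Dg+w_{11}.
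\]
Since $DQ=0$, we have $w_{11j}/w_{11}=-w_j/w-w_jw_{jj}$, so the sum is at least $2|Dw|^2/w$. Multiplying by $w^2w_{11}$ we get $(ww_{11})^2\le C|w|w_{11}+C$. Hence $D^2w\le C$ on $U$.

By \eqref{eq-chow} and the local boundedness of $w$, also $-w_t\le C$ on $U$. Thus \eqref{eq-dual} bounds $D^2w$ from below, and the concave equation $w_t=-\exp(g)/\det D^2w$ is uniformly parabolic on $U$. The Evans--Krylov and Schauder estimates \cite{Li} show that the limit $H_{\hat\Sigma_t}(p,-1)$ is smooth on $U$, with positive Hessian in $p$. Its Legendre transform represents $\Sigma_t$ near $(X_0,t_0)$. Finally, $\p_tK=-\p_t^2H_{\hat\Sigma_t}\ge0$ by Lemma \ref{lem-harnack}.
\end{proof}

\section{Speed of the tips and the volume estimate}\label{sec-volume}

In this section $\Sigma_t$ is an ancient solution asymptotic to $\Omega\times\R$. Let $h^-(t)$ and $h^+(t)$ be the infimum and the supremum of $z$ on $\hat\Sigma_t$. By Lemma \ref{lem-harnack}, the non-decreasing function $h^-$ is convex. Hence
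\[
\mu^-:=\lim_{\tau\to-\infty}h^-(\tau)/\tau\in[0,\infty)
\]
exists. In the compact case, so does $\mu^+:=\lim_{\tau\to-\infty}h^+(\tau)/|\tau|$.

\begin{lemma}\label{lem-slide}
If $s<t$ and $0\le r\le\mu^-(t-s)$, then $\hat\Sigma_t-re\subset\hat\Sigma_s$.
\end{lemma}

\begin{proof}
Let $X\in\hat\Sigma_t$. For $\tau<s$, let $P_\tau$ be a lowest point of $\hat\Sigma_\tau$ and put $a=(t-s)/(t-\tau)$. By Lemma \ref{lem-harnack}, $(1-a)X+aP_\tau\in\hat\Sigma_s$. Since $\Omega$ is bounded, these points converge to $X-\mu^-(t-s)e$ as $\tau\to-\infty$. The convex set $\hat\Sigma_s$ also contains $X$.
\end{proof}

\begin{lemma}\label{lem-speed}
If $\Sigma_t$ is compact, then $\mu^-=\mu^+=\lambda$. Consequently
\begin{equation}\label{eq-slide}
\hat\Sigma_t+re\subset\hat\Sigma_s\qquad\text{for } s<t,\ |r|\le\lambda(t-s),
\end{equation}
and $\bigcup_s\inn\hat\Sigma_s=\Omega\times\R$.
\end{lemma}

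\begin{proof}
The set $E=\{X-re:X\in\hat\Sigma_t,\ 0\le r\le\mu^-\}\setminus\hat\Sigma_t$ has volume $\mu^-|\Omega_t|$, and it lies in $\hat\Sigma_{t-1}\setminus\hat\Sigma_t$ by Lemma \ref{lem-slide}. If $X(\nu,\tau)\in E$ with $\tau<t$, then $\hat\Sigma_\tau$ contains a point directly above $X(\nu,\tau)$, so $\nu\cdot e\le0$. Hence \eqref{eq-sweep} gives $\mu^-|\Omega_t|\le\omega_n/2$. Letting $t\to-\infty$ we get $\mu^-\le\lambda$, and $\mu^+\le\lambda$ follows by reflection.

On the other hand, $\omega_n(T-t)=|\hat\Sigma_t|\le|\Omega|\,(h^+(t)-h^-(t))$ yields $\mu^++\mu^-\ge2\lambda$. So $\mu^\pm=\lambda$. Lemma \ref{lem-slide} and its reflection give \eqref{eq-slide}, which implies the last assertion.
\end{proof}

We come to the main estimate. Recall that $\Omega_t(z)=\{x:(x,z)\in\hat\Sigma_t\}$. For a non-empty convex set $D\subset\cl\Omega$, define
\[
\delta(D):=\frac1\lambda\int_{\Sp^{n-1}}(H_\Omega-H_D)\,d\theta,\qquad \delta_\Omega:=\frac1\lambda\int_{\Sp^{n-1}}H_\Omega\,d\theta .
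\]
When $n=1$, $d\theta$ is counting measure. Since $H_D(\theta)+H_D(-\theta)\ge0$, we have $0\le\delta(D)\le\delta_\Omega$.

\begin{proposition}\label{prop-key}
Let $\Sigma_t$ be either compact or the translator $\Theta_t$. If $\Omega_t(z_0)\ne\emptyset$, then
\[
\big|\{(\nu,\tau)\in\Sp^n_-\times(-\infty,t):X(\nu,\tau)\cdot e\ge z_0\}\big|\le\delta(\Omega_t(z_0)).
\]
\end{proposition}

\begin{proof}
Write $\nu=(\theta,-q)/\sqrt{1+q^2}$ with $\theta\in\Sp^{n-1}$ and $q>0$, so that
\[
d\nu=(1+q^2)^{-\frac{n+1}2}\,dq\,d\theta\le dq\,d\theta .
\]
For $\tau\le t$, put $k_\theta(\tau)=H_{\Omega_\tau(z_0)}(\theta)$. This function is non-increasing in $\tau$ and is bounded above by $H_\Omega(\theta)$.

Suppose that $X(\nu,\tau)$ has height at least $z_0$, and let $0<\epsilon<t-\tau$. Choose $y\in\Omega_{\tau+\epsilon}(z_0)$ with $y\cdot\theta=k_\theta(\tau+\epsilon)$. By \eqref{eq-slide}, or by the definition of $\Theta_t$, the point $Y=(y,z_0-\lambda\epsilon)$ belongs to $\hat\Sigma_\tau$. The segment from $Y$ to $X(\nu,\tau)$ meets $\{z=z_0\}$ at a point $(y',z_0)\in\hat\Sigma_\tau$. The linear function $x\cdot\theta-qz$ does not decrease along this segment, since $X(\nu,\tau)$ maximizes it on $\hat\Sigma_\tau$. Thus
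\[
k_\theta(\tau+\epsilon)-q(z_0-\lambda\epsilon)\le y'\cdot\theta-qz_0\le k_\theta(\tau)-qz_0 .
\]
Letting $\epsilon\to0$, we obtain $\lambda q\le-k_\theta'(\tau)$ whenever the derivative exists, which is for almost every $\tau$. The measure in question is therefore at most
\[
\frac1\lambda\int_{\Sp^{n-1}}\int_{-\infty}^t-k_\theta'(\tau)\,d\tau\,d\theta\le\frac1\lambda\int_{\Sp^{n-1}}\big(H_\Omega(\theta)-k_\theta(t)\big)\,d\theta .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-volume}
We have $V_\Omega\le\delta_\Omega$. If $\Sigma_t$ is compact and $h^-(t)\le z_1\le z_2\le h^+(t)$, then
\begin{equation}\label{eq-volume}
\big|(\Omega\times[z_1,z_2])\setminus\hat\Sigma_t\big|\le\delta(\Omega_t(z_1))+\delta(\Omega_t(z_2)).
\end{equation}
\end{corollary}

\begin{proof}
Let $s\to-\infty$ in \eqref{eq-sweep}. By Lemma \ref{lem-speed}, the left side of \eqref{eq-volume} equals the measure of the set of $(\nu,\tau)$ with $\tau<t$ and $z_1\le X(\nu,\tau)\cdot e\le z_2$. Proposition \ref{prop-key} at height $z_1$ bounds the part with $\nu\cdot e<0$. Its reflection, at height $z_2$, bounds the part with $\nu\cdot e>0$.

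For the translator only downward normals occur, and the same argument gives $V_\Omega=|(\Omega\times[0,\infty))\setminus\hat\Theta_0|\le\delta_\Omega$.
\end{proof}

\section{Uniqueness of the non-compact solution}\label{sec-noncompact}

\begin{proof}[Proof of Theorem \ref{thm-noncompact}]
By \eqref{eq-sweep}, for $s<t$,
\begin{equation}\label{eq-half}
|\hat\Sigma_s\setminus\hat\Sigma_t|=\tfrac12\omega_n(t-s)=\lambda|\Omega|\,(t-s).
\end{equation}
If $\Omega_t\ne\Omega_s$, the part of $\hat\Sigma_s$ over $\Omega_s\setminus\cl\Omega_t$ would have infinite volume. Hence $\Omega_t=\Omega$ for all $t$. So $\hat\Sigma_t$ is the closed epigraph of a function $u(\cdot,t)$ on $\Omega$, and $u$ is convex in $(x,t)$ by Lemma \ref{lem-harnack}.

For fixed $t$, the quotients $\frac{u(x,t)-u(x,s)}{t-s}$ are continuous in $x$ and monotone in $s<t$. By \eqref{eq-half} they all have mean value $\lambda$ over $\Omega$, so they do not depend on $s$. Thus $u(x,t)=u_0(x)+c(x)t$, where $c$ has mean value $\lambda$. Lemma \ref{lem-slide} gives $c\ge\mu^-$. Dividing $u(x,s)\ge h^-(s)$ by $s$ and letting $s\to-\infty$ gives $c\le\mu^-$. Therefore $c\equiv\lambda$.

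Now apply \eqref{eq-sweep} to $E\times\R$, where $E\subset\Omega$ is a Borel set. It reads $\lambda|E|(t-s)=|G_{u_0}(E)|(t-s)$. By Theorem \ref{thm-urbas}, $u_0-u_\Omega$ is constant.
\end{proof}

\section{Existence of the compact solution}\label{sec-existence}

For $t<0$, let $\hat L_t$ be the intersection of $\hat\Theta_t$ with its reflection in $\{z=0\}$. Its volume is
\[
2\int_\Omega(\lambda|t|-u_\Omega)_+\,dx=\omega_n|t|-2\int_\Omega\min(u_\Omega,\lambda|t|)\,dx .
\]
Since $V_\Omega<\infty$ by Corollary \ref{cor-volume}, it follows that
\begin{equation}\label{eq-lens}
|\hat L_t|-\omega_n(T_\Omega-t)\ \text{ decreases to $0$ as } t\to-\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
Let $s<t<T_\Omega$. By \eqref{eq-lens} and (b), the body $\Phi_{t-s}\hat L_s$ is defined. Comparison with the two translators gives $\Phi_{t-s}\hat L_s\subset\hat L_t$, so these bodies decrease as $s\to-\infty$. Following \cite{CCD}, set
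\begin{equation}\label{eq-oval}
\hat\Gamma_t:=\bigcap_{s<t}\Phi_{t-s}\hat L_s\subset\hat L_t .
\end{equation}
This compact convex set is symmetric about $\{z=0\}$, and it has volume $\omega_n(T_\Omega-t)$ by \eqref{eq-lens} and (b). This proves (i) and (ii). For $t_1<t_2<T_\Omega$, property (a) gives $\Phi_{t_2-t_1}\hat\Gamma_{t_1}\subset\hat\Gamma_{t_2}$, and the two sides have the same volume. Hence $\Gamma_t$ is an ancient solution.

Its asymptotic cylinder $\Omega'\times\R$ satisfies $\Omega'\subset\Omega$ and $\omega_n(T_\Omega-t)\le2\lambda|t|\,|\Omega'|$. Letting $t\to-\infty$ shows that $|\Omega'|=|\Omega|$, so $\Omega'=\Omega$.

The quantity in (iii) is non-positive by \eqref{eq-oval} and monotone by \eqref{eq-slide}. If its limit were negative, $\hat L_t\setminus\hat\Gamma_t$ would contain a cap of fixed positive volume for all $t\ll0$, contrary to \eqref{eq-lens} and (i). Finally, (iv) follows from Proposition \ref{prop-smooth} and the last assertion of Lemma \ref{lem-speed}.
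\end{proof}

\section{Uniqueness of the compact solution}\label{sec-compact}

We use \eqref{eq-volume} twice. Applied at the tips, it shows that they stay within bounded distance of $\pm\lambda t$, which places the solution inside $\hat L_t$ after a translation. Applied at a large fixed distance from the tips, it shows that the solution fills $\hat L_t$ up to a volume tending to zero.

\begin{proof}[Proof of Theorem \ref{thm-compact}]
Let $\Sigma_t$ be a compact ancient solution asymptotic to $\Omega\times\R$, with any extinction time $T$. We show that it becomes $\Gamma_t$ after translations in $z$ and $t$. If $T=T_\Omega$, the translation in $t$ must be zero, and the theorem follows.

\smallskip
\emph{Step 1: the position of the tips.} Taking $z_1=h^-(t)$ and $z_2=h^+(t)$ in \eqref{eq-volume}, we get
\[
|\Omega|\,\big(h^+(t)-h^-(t)\big)\le\omega_n(T-t)+2\delta_\Omega .
\]
Since $\omega_n=2\lambda|\Omega|$, the sum of $h^+(t)+\lambda t$ and $-h^-(t)+\lambda t$ is bounded above. By \eqref{eq-slide}, each of the two terms increases as $t$ decreases, so each has a finite limit as $t\to-\infty$. After translating in $z$ and $t$, we may assume that both limits are zero.

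\smallskip
\emph{Step 2: the shape of the tips.} Fix $t\in\R$. By \eqref{eq-slide}, the bodies $\hat\Sigma_{s+t}-\lambda se$ increase as $s\to-\infty$. The closure of their union is unbounded above, and by Step 1 its least height is $\lambda t$. By (c), these limits form a non-compact ancient solution, which is asymptotic to $\Omega\times\R$. Theorem \ref{thm-noncompact} identifies it with $\hat\Theta_t$. Thus
\begin{equation}\label{eq-tip}
\hat\Sigma_s-\lambda se\uparrow\hat\Theta_0\qquad\text{as } s\to-\infty .
\end{equation}
The reflected statement holds at the upper tip. In particular, $\hat\Sigma_s\subset\hat L_s$ for all $s\ll0$.

\smallskip
\emph{Step 3: the volume.} Fix $R>0$ and put $z_s=\lambda|s|-R$. By \eqref{eq-tip} and its reflection, the part of $\hat L_s\setminus\hat\Sigma_s$ in $\{|z|\ge z_s\}$ has volume tending to $0$. For the same reason, each of the two sections $\Omega_s(\pm z_s)$ increases, as $s\to-\infty$, to a set containing $\{u_\Omega<R\}$. So \eqref{eq-volume}, applied on $[-z_s,z_s]$, gives
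\[
\limsup_{s\to-\infty}|\hat L_s\setminus\hat\Sigma_s|\le2\,\delta(\{u_\Omega<R\}).
\]
The right side tends to $0$ as $R\to\infty$, because the sets $\{u_\Omega<R\}$ exhaust $\Omega$. Hence $|\hat L_s|-\omega_n(T-s)\to0$, and \eqref{eq-lens} shows that $T=T_\Omega$.

\smallskip
To conclude, let $t<T_\Omega$. By Step 2, $\hat\Sigma_t=\Phi_{t-s}\hat\Sigma_s\subset\Phi_{t-s}\hat L_s$ for all $s\ll0$. So $\hat\Sigma_t\subset\hat\Gamma_t$ by \eqref{eq-oval}. Both bodies have volume $\omega_n(T_\Omega-t)$, and they are therefore equal.
\end{proof}

\end{document}
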